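# Pathwidth reduction for small separators in directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The treewidth reduction theorem of Marx, O'Sullivan and Razgon places all minimal $s$–$t$ separators of size at most $k$ of an undirected graph in a set whose torso has treewidth $2^{O(k^2)}$. We extend the theorem to arbitrary directed graphs, replace the tree decomposition by a path decomposition, and determine the width up to a constant factor. If the minimum size of an $s$–$t$ separator is $\ell$, then the minimal separators of size at most $\ell+e$ lie in a set whose torso has directed pathwidth less than $32\ell2^e$. No bound below $2\ell2^e-1$ is possible, and for the treewidth of undirected graphs we show that this value is exact.

The decomposition can be found in polynomial time, and in linear time if the graph is undirected and $\ell+e$ is fixed. For separators of size at most $k$ between the vertices of a terminal set $T$, the width is $O(|T|2^k)$. We give consequences for arc cuts in Eulerian digraphs and for stable cuts in mixed graphs.

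## 1 Introduction

Many parameterized algorithms for cut problems begin by restricting the part of the graph in which a solution can lie. A standard tool for this is the treewidth reduction theorem of Marx, O'Sullivan and Razgon [13]. Let $C$ be the union of the minimal $s$–$t$ separators of size at most $k$ in an undirected graph. The *torso* on $C$ keeps the vertices of $C$ and replaces paths through the rest of the graph by edges. The theorem says that this torso has treewidth $2^{O(k^2)}$, which opens many constrained separation problems to dynamic programming.

The authors of [13] asked whether their results extend, at least in part, to directed graphs. Galby, Sharma and van der Steenhoven [7] recently obtained a version that applies to arc cuts in Eulerian digraphs, with width $|T|^22^{O(k^2)}$ for a terminal set $T$. They pass to the underlying undirected graph, and point out that no counterpart is known for general digraphs. The published bounds also leave a gap in the undirected case. The lower bound in [13] is $2^{\Omega(\sqrt k)}$, and Kenig [9, Appendix E] gives an example whose torso contains a clique of size $2^{k-1}$.

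We show that the small minimal separators of every digraph fit into a single directed path decomposition of small width. An undirected graph is a symmetric digraph, and its directed pathwidth is its ordinary pathwidth. The same theorem therefore strengthens the undirected result, both in the shape of the decomposition and in its width.

### 1.1 Results

Let $G$ be a digraph with $n$ vertices and $m$ arcs, and let $\ell\ge1$ be the minimum size of an $s$–$t$ separator. Following [13], a separator of size $\ell+e$ has *excess* $e$.

- The torso on $s$, $t$ and the minimal separators of excess at most $e$ has directed pathwidth less than $\ell2^{e+5}$. A superset with the same guarantee can be computed in time $O(\ell2^en(n+m))$ (Theorem 2.8). The bound in [13, Lemma 2.11] is exponential in $\ell$ already for $e=1$, whereas ours is linear in $\ell$.

- The bramble number of this torso is at most $\ell2^{e+1}$. For undirected graphs this means treewidth at most $\ell2^{e+1}-1$ (Theorem 2.9). Equality can hold for every $\ell\ge1$ and $e\ge0$ (Remark 2.10). The bags of our path decomposition are thus within a factor of 16 of the best possible size, over the whole range of parameters.

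- The main theorem of [13], which constructs a graph $G^*$ preserving the minimal separators of size at most $k$ between terminals in $T$, holds for digraphs with $G^*$ of pathwidth less than $|T|2^{k+3}$ (Theorem 2.12). This is again optimal up to a constant factor. For fixed $k$ and $|T|$, the running time is linear for undirected graphs and quadratic for digraphs.

- For arc cuts in Eulerian digraphs, the torso of the underlying undirected graph can be made to have pathwidth $O(|T|2^k)$, improving the width bound of [7] (Theorem 3.1). We also solve Stable $s$–$t$ Cut in graphs that have both directed and undirected edges (Corollary 3.2).

The proof in [13] cuts the graph into layers along minimum separators and recurses in each layer, using its boundary as the new set of terminals. In a digraph this fails, since arbitrarily many arcs may enter a layer from later layers. We replace the boundary by a small set of nodes of the layer that meets both sides of every separator under consideration. This set is computed in the whole graph. A separator with $d$ units of excess inside the layer has at most $e-d$ units outside, and we show that $O(\ell2^{e-d})$ nodes then suffice. At a cost of $O(d)$ in width for each of these nodes, we refine the layer so that $d$ decreases. The total cost is $\sum_d O(d\,\ell2^{e-d})=O(\ell2^e)$.

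Several ingredients come from earlier work. Lemma 2.3 adapts the doubling of farthest minimum cuts that Baswana, Choudhary and Roditty [3] introduced for fault-tolerant reachability. Bansal et al. [1] extended that method to flows. Hoppenworth, Saranurak and Wang [8, Section 6] enclose all important cuts in one small cut, and inequality (7) below is a statement of this kind. The existence of small hitting sets is closely related to the anti-isolation lemma (see [15]). Lemma 2.2 is a variant of the separator sequences of [12, 13] and uses the Picard–Queyranne description of minimum cuts [14]. Directed flow-augmentation [10] also exposes structure in small directed cuts. Each of its random outcomes captures a given cut with small probability, while our decomposition contains all of them at once.

## 2 Pathwidth reduction

We first collect definitions and prove two lemmas on networks. They are combined in Section 2.4.

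### 2.1 Pathwidth and brambles

We identify an undirected graph with the digraph that has two opposite arcs for each edge. Paths are directed. For a vertex set $X$, the sets $N^+(X)$ and $N^-(X)$ consist of the out-neighbors and in-neighbors of $X$ that lie outside $X$.

A *path decomposition* of a digraph $G$ is a sequence of vertex sets, called bags, such that

1. the bags containing any given vertex form a nonempty interval, and
2. for every arc $uv$, the first bag containing $v$ is no later than the last bag containing $u$.

Its *width* is the largest bag size minus one. The (directed) *pathwidth* $\mathrm{pw}(G)$ is the minimum width of a path decomposition (see [2]; the bags are often listed in the opposite order). If both $uv$ and $vu$ are arcs, then the intervals of $u$ and $v$ intersect. For undirected graphs we therefore recover the usual pathwidth, which is at least the treewidth $\mathrm{tw}(G)$.

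A *bramble* is a family of nonempty vertex sets, each inducing a strongly connected subgraph, such that any two of them intersect or are joined by arcs in both directions [16]. Its *order* is the minimum size of a set meeting all its members. The *bramble number* $\mathrm{bn}(G)$ is the maximum order of a bramble. Seymour and Thomas [17] proved that $\mathrm{bn}(G)=\mathrm{tw}(G)+1$ for every undirected graph $G$.

### 2.2 Separators and networks

For distinct vertices $s$ and $t$, an *$s$–$t$ separator* is a set $S\subseteq V(G)\setminus\{s,t\}$ that meets every path from $s$ to $t$. It is *minimal* if none of its proper subsets is an $s$–$t$ separator.

A *network* $H$ is a digraph, possibly with parallel arcs, whose arcs have positive integer or infinite capacities. We call its vertices *nodes* and write $\|H\|$ for the number of nodes and arcs. The *capacity* $c_H(X)$ of a node set $X$ is the total capacity of the arcs leaving $X$. This function is submodular:

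$$c_H(X\cup Y)+c_H(X\cap Y)\le c_H(X)+c_H(Y).$$

All flows are integral, and arcs of capacity zero are omitted from residual networks. The capacity of $X$ in a residual network is its original capacity minus the net flow out of $X$.

Let $(K_1,\dots,K_q)$ be an ordered partition of the nodes, and write $\mathrm{pos}(x)=i$ for $x\in K_i$. A *prefix* is a set $K_1\cup\dots\cup K_i$. An arc $xy$ is *forward* if $\mathrm{pos}(x)<\mathrm{pos}(y)$. A forward arc $xy$ *covers* $K_i$ if $\mathrm{pos}(x)\le i\le\mathrm{pos}(y)$. The *load* of the partition is the maximum, over all parts, of the total capacity of the forward arcs covering that part. Every prefix has capacity at most the load. Conversely, the load is at most twice the largest capacity of a prefix.

The next observation plays the role of the additivity lemmas [13, Lemmas 2.8 and 2.9].

**Proposition 2.1.** *Consider an ordered partition of a network $H$.*

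1. *If every part $K$ is replaced by an ordered partition of $H[K]$ of load at most $w$, then the load increases by at most $w$.*
2. *Ordered partitions of loads $w_1,\dots,w_r$ have a common refinement of load at most $w_1+\dots+w_r$.*
3. *Every part $K$ can be split into the strong components of $H[K]$ without increasing the load.*

*Proof.* A forward arc covering a new part inside $K$ either was a forward arc covering $K$ or has both ends in $K$. This proves the first statement. Restricting an ordered partition to a subset does not increase its load. Hence the second statement follows by subdividing each part of the first partition according to the second partition, and so on. For the third, list the strong components in reverse topological order. This creates no forward arc. □

The first lemma breaks up all small cuts between two given nodes.

**Lemma 2.2.** *Let $a$ and $b$ be distinct nodes of a strongly connected network $H$, and let $d\ge1$. In time $O(d^2\|H\|)$ we can find an ordered partition of load at most $2d$ with the following property. If $a\in R$, $b\notin R$ and $c_H(R)\le d$, then $c_{H[K]}(R\cap K)\le d-1$ for every part $K$.*

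*Proof.* We start with a single part and refine it, maintaining two conditions.

(a) The first part contains $a$, the last part contains $b$, and every prefix has capacity at most $d$.

(b) For every forward arc $xy$, there is an $a$–$x$ path that visits no part later than that of $x$, and a $y$–$b$ path that visits no part earlier than that of $y$.

Let $K$ be a part and let $X$ be the union of the earlier parts. Call $Y\subseteq K$ *admissible* if $X\cup Y$ contains $a$ but not $b$, and every arc leaving $X\cup Y$ has both ends in $K$. Let $\lambda(K)$ be the minimum of $c_H(X\cup Y)=c_{H[K]}(Y)$ over admissible sets $Y$, or $\infty$ if there are none. Strong connectivity gives $\lambda(K)\ge1$.

Let $I$ consist of the heads in $K$ of forward arcs, together with $a$ if $a\in K$. Let $O$ consist of the tails in $K$ of forward arcs, together with $b$ if $b\in K$. If some arc goes from $X$ to a part after $K$, then no set is admissible. Otherwise $Y$ is admissible exactly when $I\subseteq Y\subseteq K\setminus O$. We can thus test whether $\lambda(K)\le d$ with at most $d+1$ searches for augmenting paths in $H[K]$.

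Suppose that $\lambda(K)\le d$. The admissible sets of minimum capacity are those that no arc leaves in the residual network of a maximum $I$–$O$ flow [14]. A topological order of the strong components of this residual network gives, in linear time, a maximal chain $Y_1\subset\dots\subset Y_r$ of such sets. Replace $K$ by

$$Y_1,\quad Y_2\setminus Y_1,\quad\dots,\quad K\setminus Y_r.$$

Condition (a) is preserved. Since $I$ lies in the first new part and $O$ in the last, (b) remains true for the old forward arcs. A new forward arc leaves some $Y_i$, so it is saturated by an acyclic maximum flow and lies on a flow path from $I$ to $O$. No flow enters any of $Y_1,\dots,Y_r$, so this path never moves to an earlier part. It starts at $a$ or at the head of an old forward arc, and ends at $b$ or at the tail of one. Extending it by the paths that (b) provides for these old arcs proves (b) for the new arc.

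An admissible set for a new part $K'$, together with the new parts before $K'$, is admissible for $K$. It is comparable with every $Y_i$. It differs from all of them, because some arc leaving it has both ends in $K'$. The maximality of the chain implies $\lambda(K')>\lambda(K)$. Refining $K$ does not change $\lambda$ for the other parts. Hence, after $d$ passes over all parts, each taking time $O(d\|H\|)$, every part has $\lambda(K)>d$. By (a), the load is at most $2d$.

Suppose that the conclusion fails for $R$ and $K$. Then every arc leaving $R$ has both ends in $K$. Consider a forward arc $xy$. If $x$ lies before $K$, then (b) and $a\in R$ imply $x,y\in R$. If $y$ lies after $K$, then (b) and $b\notin R$ imply $x,y\notin R$. So no arc goes from a part before $K$ to a part after it, and $I\subseteq R\cap K\subseteq K\setminus O$. Thus $R\cap K$ is admissible and $\lambda(K)\le d$, a contradiction. □

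We will use two networks $D$ and $H$ on the same nodes. Paths are taken in $D$, and the cost of a cut is measured in $H$. The only relation required between them is that, for some integer $p\ge0$,

$$c_D(X)\le c_H(X)+p\qquad\text{for every node set }X. \tag{1}$$

For instance, $H$ may be the residual network of a flow of value $p$ between two nodes of $D$. Condition (1) is preserved when all arcs of both networks are reversed, as one sees by complementing $X$. We write $\hat p=\max\{1,2p\}$.

**Lemma 2.3.** *Let $D$ and $H$ satisfy (1). Let $a$ be a node, $L$ a set of nodes, and $j\ge0$. For a node set $R$, let $h(R)$ be the total capacity of the arcs of $H$ that leave $R$ and have their tail outside $L$. In time $O(\hat p2^j(\|D\|+\|H\|))$ we can find a set $Z\subseteq L$ and a set $X$ disjoint from $L$ such that*

1. *$|Z|\le\hat p2^j$, and if $p\ge1$ then $c_D(X)\le p2^j$;*
2. *if $a\in R$, $h(R)\le j$ and $R\cap Z=\emptyset$, then every node reachable from $a$ in $D[R]$ belongs to $X$.*

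*In particular, $Z$ meets every set $R$ that has $h(R)\le j$ and contains a path of $D$ from $a$ to $L$.*

*Proof.* Delete from $H$ all arcs with tail in $L$. The capacity function of the remaining network is $h$. We build a flow in this network in $j+1$ rounds, starting from zero. Each augmentation sends one unit along a residual path that stops at its first node in $L$. The path may have length zero. Let $Z$ be the set of last nodes of all these paths.

Let $h_i$ be the capacity function of the residual network after $i$ rounds, and let $n_i$ be the number of augmentations made by then. Let $X_i$ be the set of nodes that cannot reach $L$ in this residual network. Then $X_i\cap L=\emptyset$ and $h_i(X_i)=0$. Moreover,

$$h_i(Y)\ge1\qquad\text{whenever }Y\cap L=\emptyset\text{ and }Y\not\subseteq X_i. \tag{2}$$

In round $i+1$, put $N_i=\{a\}$ if $a\notin X_i$, and $N_i=N_D^+(X_i)$ otherwise. For each $y\in N_i$ in turn, augment along a path from $y$ to $L$ if the current residual network has one.

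An augmentation creates arcs only between nodes that could already reach $L$. So a node that cannot reach $L$ never becomes able to. It follows that $X_i\subseteq X_{i+1}$, and that every $y\in N_i$ either starts an augmenting path in round $i+1$ or belongs to $X_{i+1}$. We set $X=X_j$.

As $h_i(X_i)=0$, the value $h(X_i)$ equals the net flow out of $X_i$, which is at most $n_i$. As $X_i$ is disjoint from $L$, we have $h(X_i)=c_H(X_i)$. By (1),

$$|N_D^+(X_i)|\le c_D(X_i)\le n_i+p.$$

Hence $n_{i+1}\le n_i+\max\{1,n_i+p\}$. This gives $n_i\le p(2^i-1)$ if $p\ge1$, and $n_{i+1}\le2^i$ if $p=0$. The first statement and the running time follow.

For the second statement, suppose that $D[R]$ contains a path $P$ from $a$ to a node outside $X_j$. We have $h_0(R\cup X_0)\le h(R)+h(X_0)\le j$. To obtain a contradiction, it suffices to show that

$$h_{i+1}(R\cup X_{i+1})\le h_i(R\cup X_i)-1\qquad(0\le i\le j). \tag{3}$$

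Write $R'=R\cup X_i$ and $X'=X_{i+1}$. Let $Q\subseteq N_i$ be the set of nodes at which an augmenting path starts in round $i+1$. Every set $Y$ disjoint from $Z$ satisfies $h_{i+1}(Y)=h_i(Y)-|Q\cap Y|$. This applies to both $X'$ and $R'\cup X'$. In particular, $h_i(X')=|Q\cap X'|$. By submodularity,

$$\begin{aligned}
h_{i+1}(R'\cup X')&=h_i(R'\cup X')-h_i(X')-|Q\cap(R'\setminus X')|\\
&\le h_i(R')-h_i(R'\cap X')-|Q\cap(R'\setminus X')|.
\end{aligned}$$

The first node $y$ of $P$ outside $X_i$ belongs to $N_i\cap R$. If $y\in X'$, then $h_i(R'\cap X')\ge1$ by (2). If $y\notin X'$, then $y\in Q\cap(R'\setminus X')$. In both cases (3) holds. □

### 2.3 Torso

**Definition 2.4.** *For $C\subseteq V(G)$, the digraph $\mathrm{torso}(G,C)$ has vertex set $C$. It has an arc $uv$, for $u\ne v$, whenever $G$ has a $u$–$v$ path with no internal vertex in $C$.*

For undirected graphs this is the torso of [13]. It preserves separators in the directed case too.

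**Proposition 2.5.** *Let $s,t\in C$ and $S\subseteq C$. Then $S$ is an $s$–$t$ separator of $G$ if and only if it is one of $\mathrm{torso}(G,C)$. The same holds for minimal separators.*

*Proof.* Omitting the vertices outside $C$ turns an $s$–$t$ path of $G$ into one of the torso. Expanding the arcs of an $s$–$t$ path of the torso gives a walk in $G$ with the same vertices in $C$. The claim on minimality follows by applying this to the subsets of $S$. □

We pass from $G$ to a network in the usual way. The *split network* $D$ of $G$ has two nodes $v^-$ and $v^+$ for each vertex $v$. They are joined by an arc $v^-v^+$ of capacity 1 and an arc $v^+v^-$ of infinite capacity. Each arc $uv$ of $G$ gives an arc $u^+v^-$ of infinite capacity.

Let $S$ be a minimal $s$–$t$ separator, and let $A_S$ be the set of vertices reachable from $s$ in $G\setminus S$. Minimality gives $N^+(A_S)=S$. Define

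$$R_S=\{v^-:v\in A_S\cup S\}\cup\{v^+:v\in A_S\}.$$

Then $c_D(R_S)=|S|$, and every node of $R_S$ is reachable from $s^+$ in $D[R_S]$. For each $v\in S$, some $s$–$t$ path meets $S$ only in $v$, and its part after $v$ avoids $A_S$. Consequently,

$$D\text{ has an }s^+\text{–}v^-\text{ path inside }R_S\text{ and a }v^+\text{–}t^-\text{ path outside }R_S. \tag{4}$$

**Lemma 2.6.** *Suppose that the split network of $G$ has an ordered partition of finite load $w$. Let $T\subseteq V(G)$, and let $C'$ consist of $T$ and all vertices $v$ with $\mathrm{pos}(v^-)\ne\mathrm{pos}(v^+)$. Then $\mathrm{torso}(G,C')$ has a path decomposition with bags of size at most $w+|T|$.*

*Proof.* No arc of infinite capacity is forward, so $\mathrm{pos}(v^-)\le\mathrm{pos}(v^+)$ for every $v$. Put $v\in C'$ into the bags numbered $\mathrm{pos}(v^-),\dots,\mathrm{pos}(v^+)$. If $v\notin T$ is in bag $i$, then $v^-v^+$ is a forward arc covering the $i$th part. This gives the size bound.

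An arc $uv$ of the torso comes from a path whose internal vertices $x$ satisfy $\mathrm{pos}(x^-)=\mathrm{pos}(x^+)$. The corresponding $u^+$–$v^-$ path in the split network has no forward arc. Hence $\mathrm{pos}(v^-)\le\mathrm{pos}(u^+)$, as required. □

### 2.4 Pathwidth bound for minimal $s$–$t$ separators

By Lemma 2.6, we need a partition of small load that puts $v^-$ and $v^+$ in different parts whenever $v$ lies in a small minimal separator. The next lemma constructs one from the property (4).

**Lemma 2.7.** *Let $D$ and $H$ be networks on $\nu$ nodes that satisfy (1), let $A$ and $B$ be nonempty sets of nodes, and let $e\ge0$. Call a triple $(R,x,y)$ critical if $c_H(R)\le e$, there is a path of $D$ from $A$ to $x$ inside $R$, and there is a path of $D$ from $y$ to $B$ outside $R$. Put $\tau=(|A|+|B|)\hat p$.*

*In time $O(\tau2^e\nu(\|D\|+\|H\|))$ we can find an ordered partition of $H$ of load at most $4\tau(2^e-1)$ in which $x$ and $y$ lie in different parts for every critical triple $(R,x,y)$.*

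*Proof.* For $d=e,e-1,\dots,0$, we construct a partition $\mathcal P_d$ whose parts are strongly connected in $H$ and which satisfies

$$c_{H[L]}(R\cap L)\le d\quad\text{for every critical }(R,x,y)\text{ and every part }L\text{ containing }x\text{ and }y. \tag{5}$$

The partition $\mathcal P_0$ is the one we want. Indeed, $x\in R$ and $y\notin R$, so a strongly connected part $L$ containing both would have $c_{H[L]}(R\cap L)\ge1$.

For $\mathcal P_e$ we take the strong components of $H$, ordered so that the load is zero. Suppose that $d\ge1$ and $\mathcal P_d$ is known. We refine each of its parts $L$ as follows.

1. Apply Lemma 2.3 with the set $L$ and $j=e-d$ to each node of $A$. Do the same for each node of $B$ in the reversed networks. Let $Z\subseteq L$ be the union of the sets obtained. Then $|Z|\le\tau2^{e-d}$.
2. If $|Z|\ge2$, order $Z$ cyclically. For each $z\in Z$ with successor $z'$, apply Lemma 2.2 to $H[L]$ with the nodes $z,z'$ and the bound $d$.
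3. Replace $L$ by a common refinement of these partitions, and split the resulting parts into strong components, as in Proposition 2.1.

This defines $\mathcal P_{d-1}$.

To verify (5), let $(R,x,y)$ be critical with $x,y\in L$. Refinement cannot increase the capacity in (5), so we may assume that $c_{H[L]}(R\cap L)=d$. The arcs leaving $R$ that do not have both ends in $L$ then have total capacity at most $e-d$. Since $R$ contains a path of $D$ from $A$ to $L$, Lemma 2.3 shows that $R$ meets $Z$. The same argument in the reversed networks shows that the complement of $R$ meets $Z$.

Hence some $z\in Z\cap R$ has a successor $z'\notin R$. Every part $K$ of the partition constructed for $z,z'$ satisfies $c_{H[K]}(R\cap K)\le d-1$. Each new part inside $L$ is contained in such a $K$. This proves (5) for $\mathcal P_{d-1}$.

By Proposition 2.1, passing from $\mathcal P_d$ to $\mathcal P_{d-1}$ increases the load by at most $2d\,\tau2^{e-d}$. The load of $\mathcal P_0$ is therefore at most

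$$2\tau\sum_{d=1}^e d\,2^{e-d}=2\tau(2^{e+1}-e-2)\le4\tau(2^e-1). \tag{6}$$

For a given $d$, step 1 takes time $O(\tau2^{e-d}(\|D\|+\|H\|))$ for each of at most $\nu$ parts. Steps 2 and 3 take time $O(\tau2^{e-d}d^2\|H\|)$ for all parts together. Summing over $d$ gives the running time. □

**Theorem 2.8.** *Let $s$ and $t$ be vertices of a digraph $G$, and let $\ell$ be the minimum size of an $s$–$t$ separator, where $1\le\ell<\infty$. For $e\ge0$, let $C$ be the union of the minimal $s$–$t$ separators of size at most $\ell+e$. Then*

$$\mathrm{pw}(\mathrm{torso}(G,C\cup\{s,t\}))<\ell2^{e+5}.$$

*Moreover, in time $O(\ell2^en(n+m))$ we can find a set $C'\supseteq C\cup\{s,t\}$ and a path decomposition of $\mathrm{torso}(G,C')$ of width less than $\ell2^{e+5}$.*

*Proof.* By Menger's theorem, the split network $D$ has an $s^+$–$t^-$ flow of value $\ell$. Let $H$ be its residual network. Then (1) holds with $p=\ell$, and $c_H(R_S)=|S|-\ell$ for every minimal $s$–$t$ separator $S$.

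Apply Lemma 2.7 with $A=\{s^+\}$ and $B=\{t^-\}$, so that $\tau=4\ell$. If $v$ lies in a minimal separator $S$ of excess at most $e$, then $(R_S,v^-,v^+)$ is critical by (4). So $v^-$ and $v^+$ lie in different parts.

Every prefix has capacity at most $16\ell(2^e-1)$ in $H$, and hence at most $16\ell2^e-15\ell$ in $D$. The load in $D$ is at most twice this number. Lemma 2.6 with $T=\{s,t\}$ gives $C'$ and a decomposition with bags of size at most $32\ell2^e-30\ell+2\le\ell2^{e+5}$.

For the first assertion, apply this construction to $\mathrm{torso}(G,C\cup\{s,t\})$. By Proposition 2.5, the value $\ell$ and the set $C$ are unchanged, so $C'$ is the whole vertex set. □

If $\ell2^e\ge n$, we may return $V(G)$ as a single bag. The algorithm therefore runs in polynomial time even when $\ell$ and $e$ are part of the input.

For the bramble number, Lemma 2.3 gives the exact constant.

**Theorem 2.9.** *In the setting of Theorem 2.8, the bramble number of $\mathrm{torso}(G,C\cup\{s,t\})$ is at most $\ell2^{e+1}$. If $G$ is undirected, then this torso has treewidth at most $\ell2^{e+1}-1$.*

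*Proof.* By Proposition 2.5, we may assume that $V(G)=C\cup\{s,t\}$. Let $\mathcal S$ be the family of minimal $s$–$t$ separators of excess at most $e$, and put $W=\ell2^e$. We first show that every subfamily $\mathcal F\subseteq\mathcal S$ satisfies

$$\Bigl|N^+\Bigl(\bigcup_{S\in\mathcal F}A_S\Bigr)\Bigr|\le W. \tag{7}$$

Take $D$ and $H$ as in the preceding proof. Apply Lemma 2.3 with $a=s^+$, $j=e$, and $L$ the complement of $\bigcup_{S\in\mathcal F}R_S$. The resulting set $X$ avoids $L$ and contains each $R_S$ with $S\in\mathcal F$, so it equals their union. The left side of (7) is $c_D(X)$, which is at most $W$.

By symmetry, the same bound holds for the in-neighborhoods of unions of the sets $B_S$, where $B_S$ consists of the vertices that reach $t$ in $G\setminus S$.

Suppose that $\mathcal B$ is a bramble of order greater than $2W$. Call a vertex set *small* if it contains no member of $\mathcal B$. The sets $A_S$ and $B_S$ are disjoint, and no arc goes from $A_S$ to $B_S$. Hence at least one of them is small. By strong connectivity, if $U$ is small, then every member of $\mathcal B$ that avoids $N^+(U)$ or avoids $N^-(U)$ is disjoint from $U$.

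Let $U_1$ and $U_2$ be small sets, each with at most $W$ out-neighbors. Some member $M$ of $\mathcal B$ avoids $N^+(U_1)\cup N^+(U_2)$, and therefore avoids $U_1\cup U_2$ as well. A subset of $U_1\cup U_2$ neither meets $M$ nor has an arc to $M$. So $U_1\cup U_2$ is small. By (7) and induction, the union $U$ of all small sets $A_S$ is small. Likewise, the union $U'$ of all small sets $B_S$ is small.

Let $Z=N^+(U)$ if $U\ne\emptyset$, and $Z=\{s\}$ otherwise. Let $Z'=N^-(U')$ if $U'\ne\emptyset$, and $Z'=\{t\}$ otherwise. Since $S=N^+(A_S)=N^-(B_S)$ for each $S\in\mathcal S$, the four sets $U,Z,U',Z'$ cover $V(G)$. As $|Z\cup Z'|\le2W$, some member of $\mathcal B$ avoids $Z\cup Z'$. It then avoids $U\cup U'$ too, which is impossible. □

**Remark 2.10.** Theorem 2.9 is tight for all $\ell\ge1$ and $e\ge0$. The example follows the familiar binary tree constructions (compare [3, 9]). In an undirected graph, join $s$ to the roots of $\ell$ complete binary trees of depth $e$, and join $t$ to the roots of $\ell$ further such trees. Make all $\ell2^{e+1}$ leaves into a clique. The minimum size of an $s$–$t$ separator is $\ell$.

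Let $x$ be a leaf on the side of $s$. Take $x$, the siblings of the $e$ non-root vertices on the path from its root to $x$, and the other $\ell-1$ roots adjacent to $s$. These $\ell+e$ vertices form an $s$–$t$ separator. It is minimal, because each of them lies on an $s$–$t$ path that avoids the others. By symmetry, the whole clique lies in $C$. Thus every graph containing $G[C]$ has treewidth and pathwidth at least $\ell2^{e+1}-1$.

**Remark 2.11.** For general digraphs one cannot bound the treewidth of the underlying undirected graph. Take a path $s,v_1,\dots,v_r,t$ and add all arcs $v_jv_i$ with $j>i+1$. Every $\{v_i\}$ is a minimum separator, and the vertices $v_i$ are pairwise adjacent.

We now state the result in the form of [13, Theorem 2.15].

**Theorem 2.12 (The pathwidth reduction theorem).** *Let $G$ be a digraph, $T\subseteq V(G)$ with $|T|\ge2$, and $k\ge1$. Let $C$ be the union of the minimal $s$–$t$ separators of size at most $k$, over all distinct $s,t\in T$. In time $O(|T|2^kn(n+m))$ we can construct a digraph $G^*$ such that*

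1. *$C\cup T\subseteq V(G^*)$ and $G^*[C\cup T]=G[C\cup T]$;*
2. *for all distinct $s,t\in T$, the digraphs $G$ and $G^*$ have the same minimal $s$–$t$ separators of size at most $k$;*
3. *$\mathrm{pw}(G^*)<|T|2^{k+3}$.*

*If $G$ is undirected, then $G^*$ can be taken undirected. In that case, for fixed $k$ and $|T|$, it can be constructed together with its path decomposition in linear time.*

*Proof.* Apply Lemma 2.7 to the split network $D$, with $H=D$, $p=0$, $e=k$, $A=\{v^+:v\in T\}$ and $B=\{v^-:v\in T\}$. The load is at most $8|T|(2^k-1)$. By (4) and Lemma 2.6, we obtain a set $C'\supseteq C\cup T$ and a path decomposition of $\mathrm{torso}(G,C')$ with bags of size at most $|T|(2^{k+3}-7)$.

We remove the new arcs of the torso by the subdivision device of [13]. Replace each arc $uv$ of the torso that is absent from $G$ by $k+1$ paths $u,w,v$ through new vertices $w$. Call the result $G^*$. The first property is immediate.

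A minimal separator of size at most $k$ contains no new vertex $w$, since it misses another vertex with the same in- and out-neighbors as $w$. A subset of $C'$ separates two terminals in $G^*$ exactly when it does so in the torso. Proposition 2.5 gives the second property.

For each new vertex $w$ on an arc $uv$, duplicate the last original bag containing $u$ and add $w$ to the copy. This gives a path decomposition of $G^*$ whose bags are larger by at most one, proving the third property. If $G$ is undirected, we use undirected paths $u,w,v$ and duplicate a bag containing both $u$ and $v$.

It remains to obtain linear time in the undirected case. Applying the first paragraph to $\mathrm{torso}(G,C\cup T)$ shows that $C'=C\cup T$ satisfies the same bound on bag size. By [13, Theorem 2.15], we can compute in linear time a graph of bounded treewidth with the same minimal separators of size at most $k$ between terminals. Membership in such a separator is expressible in monadic second order logic. On graphs of bounded treewidth, the set of all vertices satisfying a fixed formula of this logic can be listed in linear time [6]. This yields $C$.

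Each component of $G\setminus(C\cup T)$ has boundedly many neighbors, because they form a clique in the torso. So the torso can be built in linear time. Finally, an optimal path decomposition of a graph of bounded pathwidth can be found in linear time [4]. We then construct $G^*$ as above. □

**Remark 2.13.** Join each terminal to the root of its own complete binary tree of depth $k-1$, and make all leaves into a clique. As in Remark 2.10, the set $C$ contains this clique, which has $|T|2^{k-1}$ vertices. The bound in Theorem 2.12 is therefore optimal up to a constant factor in both $|T|$ and $k$.

## 3 Related separation problems

We give two settings in which the directed decomposition yields an undirected one.

### 3.1 Arc cuts in balanced digraphs

An *$s$–$t$ arc cut* is a set of arcs meeting every $s$–$t$ path. For $\beta\ge1$, a digraph is *$\beta$-balanced* if every vertex set has at most $\beta$ times as many entering arcs as leaving arcs [5]. Eulerian digraphs are 1-balanced. So are undirected graphs, whose minimal arc cuts correspond to their minimal edge cuts.

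**Theorem 3.1.** *Let $G$ be a $\beta$-balanced digraph with underlying undirected graph $\bar G$, let $T\subseteq V(G)$ with $|T|\ge2$, and let $k\ge1$. In time $O(|T|2^kn(n+m))$ we can find a set $C'\supseteq T$ that contains both ends of every arc of every minimal $s$–$t$ arc cut of size at most $k$ with $s,t\in T$, and satisfies*

$$\mathrm{pw}(\mathrm{torso}(\bar G,C'))<48\beta|T|2^k.$$

*Proof.* Give all arcs capacity 1, and apply Lemma 2.7 with $D=H=G$, $p=0$, $e=k$ and $A=B=T$. We get an ordered partition of load $w\le8|T|(2^k-1)$.

Let $F$ be a minimal $s$–$t$ arc cut of size at most $k$, and let $R$ be the set of vertices reachable from $s$ in $G\setminus F$. Then $F$ is exactly the set of arcs leaving $R$. Each $xy\in F$ is the only arc of $F$ on some $s$–$t$ path, so $(R,x,y)$ is critical. Hence $xy$ joins different parts.

Let $C'$ consist of $T$ and the ends of all arcs joining different parts. Let bag $i$ consist of $T$ and the ends of those arcs that have one end in position at most $i$ and the other in a different position that is at least $i$. At most $w$ of these arcs are forward. Each of the others enters one of two consecutive prefixes, so balance bounds their number by $2\beta w$. The bag has size at most $2(1+2\beta)w+|T|\le48\beta|T|2^k$.

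The bags containing a vertex $v\in C'$ form an interval that includes $\mathrm{pos}(v)$. An edge of $\bar G$ between different parts lies in a bag by construction. Every other edge of the torso has both ends in one part, because a vertex outside $C'$ has all its neighbors in its own part. Such an edge lies in the bag of that part. □

### 3.2 Stable cuts in mixed graphs

A *mixed graph* has both arcs and undirected edges, and paths may use the edges in either direction. Call a vertex set *stable* if no undirected edge has both ends in it. When there are no arcs, finding a small stable separator is the Minimum Stable $s$–$t$ Cut problem of [13].

Lokshtanov et al. [11] solve the undirected problem by combining treewidth reduction with the following lemma. Given a $\delta$-degenerate graph and an integer $k$, a linear-time randomized algorithm outputs an independent set that contains any fixed independent set of size at most $k$ with probability at least $\bigl(\binom{k(\delta+1)}{k}k(\delta+1)\bigr)^{-1}$. Theorem 2.8 lets us run their argument in mixed graphs.

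**Corollary 3.2.** *If a mixed graph has a stable $s$–$t$ separator of size at most $k$, then one can be found with probability at least $1/2$ in time $2^{O(k^2)}(n+m)+O(2^kn(n+m))$.*

*Proof.* Replace each undirected edge by two opposite arcs. We may assume that $1\le\ell\le k$, and it suffices to look for a minimal separator. Compute $C'$ by Theorem 2.8 with $e=k-\ell$, noting that $\ell2^e\le2^{k-1}$.

The two ends of each undirected edge inside $C'$ share a bag. These edges therefore form a graph on $C'$ of pathwidth, and hence degeneracy, less than $2^{k+4}$. The lemma above returns a stable set that contains a fixed minimal solution with probability $2^{-O(k^2)}$. A flow computation in time $O(k(n+m))$ finds a separator of size at most $k$ inside this set, if there is one. Repeat the last two steps $2^{O(k^2)}$ times. □

## 4 Conclusions

The minimal $s$–$t$ separators of excess at most $e$ in a digraph lie in a torso of pathwidth $O(\ell2^e)$. This gives a structural answer to the question of [13] on directed graphs, and the order of the bound cannot be improved even for the treewidth of undirected graphs. We leave two questions open.

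- Can the decomposition of a digraph be computed in linear time for fixed $\ell$ and $e$? Our algorithm is quadratic because step 1 of Lemma 2.7 searches the whole network once for each part. Its other steps take linear time.

- Is $\ell2^{e+1}-1$ also the exact bound for pathwidth? We have determined the constant for treewidth and for the bramble number, but for pathwidth a factor of 16 remains.
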